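\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathsf E}
\newcommand{\Ly}{\mathsf L}
\newcommand{\K}{\mathbb K}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
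\DeclareMathOperator{\Lay}{Lay}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[AQFTs and time-orderable prefactorization algebras]{The $\infty$-categorical equivalence between algebraic quantum field theories and time-orderable prefactorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that algebraic quantum field theories and time-orderable prefactorization algebras on globally hyperbolic spacetimes, both satisfying the time-slice axiom, are equivalent in every symmetric monoidal $\infty$-category. This includes cochain complexes, the case needed for gauge theory. The theorem of Benini, Perin and Schenkel required an ordinary target category and an additivity axiom. We remove both hypotheses. We also decide the variant posed by Benini, Carmona, Grant-Stuart and Schenkel, which allows only Cauchy or relatively compact embeddings: it holds for additive theories and fails in general. The proof uses the Kahn--Sujatha method of comparing localisations through categories of resolutions of strings of arrows.
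\end{abstract}

\maketitle

\section{Introduction}

Let $\Loc$ be the category of oriented, time-oriented, globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric open embeddings that preserve both orientations and have causally convex image. There are two standard ways to axiomatise the observables of a quantum field theory on $\Loc$.

An \emph{algebraic quantum field theory} (AQFT) is a functor from $\Loc$ to associative algebras in which causally disjoint observables commute. A \emph{time-orderable prefactorization algebra} is the Lorentzian form of the notion of Costello and Gwilliam. It only multiplies observables from disjoint regions that can be ordered in time.

These are algebras over coloured operads $\cO$ and $\cT$ respectively \cite{BSW,BPS}. The time-ordered product defines a map $\Phi\colon\cT\to\cO$. An algebra satisfies the \emph{time-slice axiom} if it inverts the class $W$ of Cauchy morphisms, that is, embeddings whose image contains a Cauchy surface. For a symmetric monoidal $\infty$-category $\cV$, we get a functor between the $\infty$-categories of such algebras:
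\begin{equation}\label{eq:main}
\Phi^*\colon \Alg^W_{\cO}(\cV)\longrightarrow\Alg^W_{\cT}(\cV).
\end{equation}
The equivalence problem asks whether this functor is an equivalence. For gauge theories, $\cV$ is the $\infty$-category $D(\K)$ of cochain complexes over a field $\K$.

\subsection*{Previous results}
Gwilliam and Rejzner \cite{GR} compared the two frameworks for free fields, and Benini, Musante and Schenkel \cite{BMS} did so for free gauge theories.

Benini, Perin and Schenkel \cite{BPS} proved that \eqref{eq:main} is an equivalence under two restrictions. First, $\cV$ is an \emph{ordinary} cocomplete closed symmetric monoidal category. Second, the theories are \emph{additive}: their value on a spacetime is the colimit of their values on its relatively compact regions.

Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS} studied the $\infty$-categorical problem. They replaced additivity by passing to the subcategory $\Loc^{\rc}\subset\Loc$ of morphisms that are Cauchy or have relatively compact image. They reduced the problem for $D(\K)$ to a problem on each single spacetime, which they left as \cite[Open Problem 5.6]{BCGS}. They also showed that Hinich's localisation criterion fails for the functor in question. In June 2026, Arakawa, Carmona and Pratali \cite{ACP} developed new criteria for operadic localisations and recorded the $\infty$-categorical equivalence as still open.

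\subsection*{New results}

\begin{mainthm}\label{thm:A}
The functor \eqref{eq:main} is an equivalence for every symmetric monoidal $\infty$-category $\cV$. Moreover, $\Phi$ induces an equivalence of $\infty$-operads $\cT[W^{-1}]\simeq\cO[W^{-1}]$. The same holds when $\Loc$ is replaced by any spacetime category in the sense of Definition~\ref{def:site}.
\end{mainthm}

No additivity is assumed, so the theorem is new even for vector spaces. Since $\Phi^*$ does not change the underlying functor $\Loc\to\cV$, it also restricts to an equivalence of additive theories. Spacetime categories include the regions of a fixed spacetime, its relatively compact regions, and the spin and conformal versions of $\Loc$.

\begin{maincor}\label{cor:B}
Let $\cT_M$ and $\cO_M$ be the operads on the nonempty causally convex open subsets of a fixed spacetime $M$, with all inclusions allowed. Then the $\infty$-operad $\cT_M[W^{-1}]$ is discrete. It is equivalent to the full suboperad of $\cO_M$ on the subsets that equal their own Cauchy development.
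\end{maincor}

Let $\cT^{\rc}\subset\cT$ and $\cO^{\rc}\subset\cO$ be the suboperads of operations all of whose embeddings lie in $\Loc^{\rc}$.

\begin{mainthm}\label{thm:C}
Consider $\Phi^*\colon\Alg^W_{\cO^{\rc}}(\cV)\to\Alg^W_{\cT^{\rc}}(\cV)$.
\begin{enumerate}
\item If $\cV$ is presentably symmetric monoidal, this functor is an equivalence on the full subcategories of additive theories.
\item If $m\ge2$ and $\cV$ is $D(\K)$ or the category of $\K$-vector spaces, it is not essentially surjective. The same failure occurs on each single spacetime.
\end{enumerate}
\end{mainthm}

Thus the expected equivalence is true, but its particular formulation over $\Loc^{\rc}$ without additivity has a negative answer. Part (2) also contradicts the $1$-categorical equivalence over $\Loc^{\rc}$ stated in \cite[\S3]{BCGS}; see Remark~\ref{rem:why}. It does not affect \cite{BPS}.

\subsection*{Method}
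Kahn and Sujatha \cite[\S2]{KS} compare two localisations by showing that, for each string of arrows, the category of its resolutions is sufficiently connected. They verify this one arrow at a time \cite[\S4]{KS}. Their criterion does not apply directly to $\Phi$. Indeed, a product taken against the direction of time need not become time-ordered when its factors are shrunk to Cauchy subregions.

We therefore resolve \emph{both} operads, by arranging the inputs of an operation in an ordered sequence of mutually spacelike layers. The Kahn--Sujatha argument shows that forgetting the layers is a localisation (\S\ref{sec:layers}). The two layered categories can then be compared by a colimit computation (\S\ref{sec:colim}, \S\ref{sec:proof}). The geometric input is the following zigzag, for a time-ordered pair $(U,V)$ in a spacetime $N$:
\[
(U,V)\longrightarrow(J^+U,\,J^-V)\xleftarrow{\ \text{Cauchy}\ }(J^+U\cap N^+,\,J^-V\cap N^-)\longrightarrow(N^+,N^-).
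\]
Here $N^\pm$ are the two sides of an arbitrary Cauchy surface of $N$. No Cauchy surface has to be extended along an embedding, which is why additivity is not needed.

Recovering the product from $(N^+,N^-)$ goes back to \cite{GR,BPS}. The layers are suggested by the description of AQFTs as prefactorization algebras in monoids \cite[Theorem 2.9]{BPSW} and by Lurie's wreath product \cite[\S2.4.4]{HA}.

\subsection*{Conventions}
Localisations, colimits and Kan extensions are $\infty$-categorical, and $\Spc$ is the $\infty$-category of spaces. ``Contractible'' means weakly contractible. A functor is \emph{cofinal} if restriction along it preserves colimits. In particular, right adjoints are cofinal \cite[Theorem 4.1.3.1]{HTT}.

\section{Definitions and preliminaries}

\subsection{Causal geometry}
A \emph{spacetime} is a nonempty, time-oriented, globally hyperbolic Lorentzian manifold, possibly disconnected. A \emph{region} of a spacetime $N$ is a causally convex open subset, possibly empty. Let $R(N)$ be the poset of regions. We write $J^\pm$ and $I^\pm$ for causal and chronological futures and pasts. Causal curves are understood in the continuous sense.

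We use the following standard facts \cite{Ger,HE,ON}.
\begin{itemize}
\item[(G1)] The causal relation is closed. The sets $I^\pm(p)$ are open, and $J^\pm(A)$ is open for open $A$. The set $J^+(K)\cap J^-(K)$ is compact for compact $K$.
\item[(G2)] There is a continuous function $\tau\colon N\to\mathbb R$ that increases strictly from $-\infty$ to $+\infty$ along each inextendible future-directed causal curve. We choose one and put $N^\pm=\{\pm\tau>0\}$.
\item[(G3)] A nonempty region $G$ is a spacetime, with the causal relation induced from $N$. Its inextendible causal curves are the nonempty intersections with $G$ of those of $N$.
\item[(G4)] A Cauchy surface is a subset met exactly once by each inextendible timelike curve. It is achronal and meets every inextendible causal curve. Any two Cauchy surfaces of $N$ are homeomorphic.
\end{itemize}
For open $A$, the smallest region containing $A$ is $h(A)=J^+(A)\cap J^-(A)$. By (G1), every compact set lies in a relatively compact region.

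Write $U\succ V$ if $J^+(U)\cap V=\emptyset$. Write $U\perp V$, and call $U,V$ \emph{causally disjoint}, if $U\succ V$ and $V\succ U$. A tuple $(U_1,\dots,U_k)$ is \emph{time-ordered} if $U_i\succ U_j$ for all $i<j$. It is \emph{time-orderable} if some permutation of it is time-ordered.

An inclusion of regions $U\subset V$ is \emph{Cauchy} if $U$ contains a Cauchy surface of $V$, or if both are empty. Let $c(U)$ be the set of inextendible causal curves of $N$ that meet $U$.

\begin{lemma}\label{lem:curves}
An inclusion of regions $U\subset V$ is Cauchy if and only if $c(U)=c(V)$. In that case every Cauchy surface of $U$ is a Cauchy surface of $V$.
\end{lemma}

\begin{proof}
By (G3), the equality says that every inextendible causal curve of $V$ meets $U$. This is necessary by (G4). Suppose it holds. An inextendible timelike curve of $V$ then meets $U$ in an inextendible timelike curve of $U$. So it meets any Cauchy surface of $U$ exactly once.
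\end{proof}

A \emph{future set} is an open set $F$ with $J^+(F)=F$. Past sets are defined dually. Both are regions.

\begin{lemma}\label{lem:future}
For a future set $F$, the inclusion $F\cap N^+\subset F$ is Cauchy. For a past set $P$, the inclusion $P\cap N^-\subset P$ is Cauchy.
\end{lemma}

\begin{proof}
An inextendible future-directed causal curve that meets $F$ stays in $F$ from then on. By (G2) it eventually lies in $N^+$. Hence $c(F\cap N^+)=c(F)$. The second statement is dual.
\end{proof}

\subsection{The two operads}

\begin{definition}\label{def:site}
A \emph{spacetime category} is an essentially small category $\cC$ with a functor to the category of spacetimes and time-orientation preserving conformal open embeddings with causally convex image. We require that, for every $N\in\cC$, taking images is an equivalence
\[
\cC_{/N}\simeq R(N)\setminus\{\emptyset\}.
\]
\end{definition}

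Examples are $\Loc$, its conformal analogue, and any essentially small category fibred in groupoids over $\Loc$, such as spin spacetimes. The poset of nonempty regions of a fixed spacetime is an example, and so is its full subposet of relatively compact regions. Fix a spacetime category $\cC$.

We describe the operads through their symmetric monoidal envelopes. An object of $\E(\cO)$ is a finite family $X=(M_s)_{s\in S}$ of objects of $\cC$. A morphism $u\colon(M_s)_{s\in S}\to(N_t)_{t\in S'}$ consists of:
\begin{itemize}
\item a map $\alpha\colon S\to S'$ and morphisms $f_s\colon M_s\to N_{\alpha(s)}$;
\item an acyclic orientation of the graph on $S$ in which $s\ne s'$ are \emph{joined} when $\alpha(s)=\alpha(s')$ and $\im f_s\not\perp\im f_{s'}$.
\end{itemize}
We write $s\to s'$ for an oriented edge. It means that the factor $s$ stands to the left of the factor $s'$. In a composite $vu$, a joined pair $s,s'$ is oriented as in $u$ if $\alpha(s)=\alpha(s')$. Otherwise it is oriented as the pair $\alpha(s),\alpha(s')$ is in $v$. The tensor product is disjoint union of families. The operations of $\cO$ are the morphisms whose target has one member.

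Any two linear extensions of an acyclic orientation are related by transpositions of consecutive elements that are not joined. So an operation is a tuple of embeddings together with a linear order, modulo transposing consecutive causally disjoint entries. This is the definition of the AQFT operad in \cite{BSW,BCGS}.

Let $\E(\cT)\subset\E(\cO)$ be the wide subcategory defined by the condition
\[
s\to s'\quad\Longrightarrow\quad\im f_s\succ\im f_{s'}.
\]
A tuple of embeddings has at most one such acyclic orientation, and it has one exactly when it is time-orderable. Thus $\cT$ is the operad of time-orderable tuples, and the inclusion is $\Phi$.

For a class $W$ of unary operations, we also write $W$ for the morphisms of the envelope with $\alpha$ bijective and all $f_s\in W$.

\begin{lemma}\label{lem:env}
Let $\Psi\colon\cP\to\cP'$ be a map of operads that is surjective on colours. Let $W,W'$ be classes of unary operations that contain the identities, with $\Psi(W)\subset W'$. Suppose that $\E(\cP)[W^{-1}]\to\E(\cP')[W'^{-1}]$ is an equivalence of $\infty$-categories. Then
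\[
\Psi^*\colon\Alg^{W'}_{\cP'}(\cQ)\to\Alg^W_{\cP}(\cQ)
\]
is an equivalence for every $\infty$-operad $\cQ$. In particular $\cP[W^{-1}]\simeq\cP'[W'^{-1}]$.
\end{lemma}

\begin{proof}
Algebras in a symmetric monoidal $\infty$-category $\cV$ are symmetric monoidal functors from the envelope \cite[Proposition 2.2.4.9]{HA}. The class $W$ is stable under tensor products. By \cite[Proposition 4.1.7.4]{HA}, the localisation is therefore symmetric monoidal and
\[
\Alg^W_{\cP}(\cV)\simeq\mathrm{Fun}^{\otimes}\big(\E(\cP)[W^{-1}],\cV\big).
\]
A symmetric monoidal functor is an equivalence if its underlying functor is one. This proves the claim for $\cV$.

A general $\cQ$ is a full suboperad of its envelope \cite[\S2.2.4]{HA}. Since $\Psi$ is surjective on colours, $\Psi^*$ preserves and reflects the property of taking values in that suboperad.
\end{proof}

\section{Colimits over time-ordered tuples}\label{sec:colim}

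Let $R_k(N)\subset R(N)^k$ be the full subposet of time-ordered tuples.

\begin{proposition}\label{prop:colim}
Let $Y\colon R(N)^k\to\Spc$ be a functor that inverts componentwise Cauchy inclusions. Then the canonical map
\[
\colim_{R_k(N)}Y\longrightarrow Y(N,\dots,N)
\]
is an equivalence.
\end{proposition}

\begin{proof}
For $k\le1$, the tuple $(N,\dots,N)$ is terminal in $R_k(N)$. The same is true for all $k$ if we allow $N=\emptyset$.

\emph{The case $k=2$.} Let $Q_1\subset R_2(N)$ consist of the pairs $(F,P)$ of a future set and a past set with $F\cap P=\emptyset$. If $U\succ V$, then $J^+(U)\cap J^-(V)=\emptyset$. So the inclusion of $Q_1$ has the left adjoint $(U,V)\mapsto(J^+U,J^-V)$ and is cofinal.

Let $Q_2\subset Q_1$ be defined by $F\subset N^+$ and $P\subset N^-$. Its inclusion has the right adjoint
\[
r(F,P)=(F\cap N^+,P\cap N^-),
\]
so $r$ is cofinal. By Lemma~\ref{lem:future}, the map $Yr\to Y$ is an equivalence of functors on $Q_1$. Finally, $Q_2$ has the terminal object $(N^+,N^-)$. We obtain equivalences
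\[
\colim_{R_2(N)}Y\simeq\colim_{Q_1}Y\simeq\colim_{Q_1}Yr\simeq\colim_{Q_2}Y\simeq Y(N^+,N^-),
\]
all over $Y(N,N)$. The map $Y(N^+,N^-)\to Y(N,N)$ is an equivalence by Lemma~\ref{lem:future}.

\emph{The case $k\ge3$.} We use induction on $k$, for all $N$ at once. Consider the poset
\[
Q=\{(U_1,G;U_2,\dots,U_k):\ (U_1,G)\in R_2(N),\ (U_2,\dots,U_k)\in R_{k-1}(G)\}.
\]
Let $a\colon Q\to R_k(N)$ forget $G$. It has a left adjoint, given by $G=h(U_2\cup\dots\cup U_k)$. Here $U_1\succ G$ holds because $G\subset J^-(U_2\cup\dots\cup U_k)$. So $a$ is cofinal.

Let $b\colon Q\to R_2(N)$ be the projection to $(U_1,G)$. It is a cocartesian fibration with fibres $R_{k-1}(G)$, so left Kan extension along $b$ is computed on fibres. Put $Y'(U_1,G)=Y(U_1,G,\dots,G)$. By induction, the natural map $Ya\to Y'b$ exhibits $Y'|_{R_2(N)}$ as this Kan extension. The functor $Y'$ is defined on $R(N)^2$ and inverts componentwise Cauchy inclusions. The case $k=2$ now gives
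\[
\colim_{R_k(N)}Y\simeq\colim_QYa\simeq\colim_{R_2(N)}Y'\simeq Y(N,\dots,N),
\]
compatibly with the canonical maps.
\end{proof}

We also need a version for families. Let $\Fam(N)$ be the poset of finite sets of pairwise causally disjoint nonempty regions. Here $\mathcal U\le\mathcal U'$ means that each member of $\mathcal U$ lies in a member of $\mathcal U'$, which is then unique. The union of the members of such a family is a region. Let $\Fam_k(N)\subset\Fam(N)^k$ consist of the tuples whose unions are time-ordered.

Embed $R(N)$ in $\Fam(N)$ by sending a nonempty $U$ to $\{U\}$, and $\emptyset$ to the empty family. Taking unions is left adjoint to this embedding. Consequently
\begin{equation}\label{eq:fam}
R_k(N)\hookrightarrow\Fam_k(N)\quad\text{is a right adjoint, hence cofinal.}
\end{equation}

\section{Resolving operations by layers}\label{sec:layers}

Let $q\colon\mathcal B\to\cD$ be a functor of ordinary categories, and let $d=(d_0\to\dots\to d_k)$ be a string in $\cD$. Let $I_d$ be the category of strings $b$ in $\mathcal B$ equipped with an isomorphism $d\cong qb$. Its morphisms are the natural transformations compatible with these isomorphisms.

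A special case of the main theorem of Kahn and Sujatha \cite[\S2.3]{KS} says that $q$ is a localisation of ordinary categories if $I_d$ is $(1-k)$-connected for $k=0,1,2$. We use the $\infty$-categorical form of this statement, which is due to Hinich.

\begin{theorem}[{\cite[Key Lemma 1.3.6]{Hin}}]\label{thm:KS}
If $I_d$ is contractible for every string $d$ of every length $k\ge0$, then $q$ exhibits $\cD$ as the $\infty$-categorical localisation of $\mathcal B$ at the morphisms that $q$ inverts.
\end{theorem}

Let $\Delta_+$ be the category of ordinals $n=\{1<\dots<n\}$, $n\ge0$, and weakly monotone maps.

\begin{definition}
For $\cP\in\{\cT,\cO\}$, define a category $\Ly(\cP)$ as follows. An object is a triple $(X,n,\lambda)$, where $X=(M_s)_{s\in S}$ is a family, $n\in\Delta_+$, and $\lambda\colon S\to n$ is any map. A morphism $(X,n,\lambda)\to(X',n',\lambda')$ is a pair $(u,\varphi)$, with $u\colon X\to X'$ in $\E(\cP)$ and $\varphi\colon n\to n'$ in $\Delta_+$, such that
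\[
\varphi\lambda=\lambda'\alpha,\qquad\text{and}\qquad s\to s'\ \Longrightarrow\ \lambda(s)<\lambda(s').
\]
\end{definition}

These pairs are closed under composition. Indeed, suppose $s\to s'$ in $vu$. If $\alpha(s)=\alpha(s')$, then $s\to s'$ in $u$. Otherwise $\alpha(s)\to\alpha(s')$ in $v$, so $\varphi\lambda(s)<\varphi\lambda(s')$. In both cases $\lambda(s)<\lambda(s')$.

Let $q\colon\Ly(\cP)\to\E(\cP)$ forget the layers, and let $\Sigma$ be the class of morphisms it inverts. This class is the same for $\cT$ and $\cO$, because the two envelopes have the same isomorphisms.

For a finite acyclic directed graph $\Gamma$ with vertex set $S$, let $\Lay(\Gamma)$ be the category of maps $\lambda\colon S\to n$ that increase strictly along edges. Its morphisms are the morphisms of $\Delta_+$ under $S$.

\begin{lemma}\label{lem:lay}
The category $\Lay(\Gamma)$ is contractible.
\end{lemma}

\begin{proof}
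The surjective $\lambda$ form a finite poset $\Pi$. Passing to the image is right adjoint to the inclusion $\Pi\subset\Lay(\Gamma)$. So it suffices to treat $\Pi$.

The set
\[
C=\{x\in\mathbb R^S:\ x_s<x_{s'}\text{ whenever }s\to s'\}
\]
is convex, and it is nonempty because $\Gamma$ is acyclic. Ranking the coordinates defines a map $C\to\Pi$. The preimage of $\Pi_{\le\mu}$ is
\[
\{x\in\mathbb R^S:\ x_s<x_{s'}\text{ whenever }\mu(s)<\mu(s')\},
\]
which is a nonempty convex open subset of $C$.

Give $\Pi$ the topology with basis the sets $\Pi_{\le\mu}$. These basic sets and their preimages are contractible. By McCord's theorems \cite[Theorems 6 and 2]{McC}, the map $C\to\Pi$ is a weak equivalence, and the finite space $\Pi$ is weakly equivalent to the nerve of the poset $\Pi$.
\end{proof}

\begin{proposition}\label{prop:layers}
For $\cP\in\{\cT,\cO\}$, the functor $q$ induces an equivalence $\Ly(\cP)[\Sigma^{-1}]\simeq\E(\cP)$.
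\end{proposition}

\begin{proof}
Let $d=(X_0\to\dots\to X_k)$ be a string in $\E(\cP)$, with index sets $S_0,\dots,S_k$. Layers can be transported along isomorphisms. So $I_d$ is equivalent to the category $\Lay(d)$ of strict lifts of $d$ and natural transformations over $\id_d$. As in \cite[\S4.2]{KS}, we prove contractibility by removing the first arrow.

If $k=0$, then $\Lay(d)=\Lay(\Gamma)$ for the graph on $S_0$ with no edges, and Lemma~\ref{lem:lay} applies.

For $k>0$, consider the forgetful functor
\[
p\colon\Lay(X_0\to\dots\to X_k)\longrightarrow\Lay(X_1\to\dots\to X_k).
\]
Let $y$ be an object of the target, with layers $\lambda_1\colon S_1\to n_1$ on $X_1$. An object over $y$ is a factorisation
\[
S_0\xrightarrow{\lambda_0}n_0\xrightarrow{\varphi}n_1
\]
of $\lambda_1\alpha$, where $\lambda_0$ increases strictly along the edges of $X_0\to X_1$. A morphism $y\to y'$ acts on these factorisations by composing $\varphi$ with its component $n_1\to n_1'$. This makes $p$ a cocartesian fibration.

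For $j\in n_1$, let $\Gamma_j$ be the directed graph induced on $(\lambda_1\alpha)^{-1}(j)$. Each edge lies in a single $\Gamma_j$, since its ends have the same image under $\alpha$. Splitting $n_0$ into the fibres of $\varphi$ gives
\[
p^{-1}(y)\cong\prod_{j\in n_1}\Lay(\Gamma_j).
\]
This is contractible by Lemma~\ref{lem:lay}. By Quillen's Theorem A, $p$ is a weak homotopy equivalence. So $\Lay(d)$ is contractible by induction, and Theorem~\ref{thm:KS} applies.
\end{proof}

\section{Proof of the equivalence}\label{sec:proof}

We write $i_!$ for left Kan extension along a functor $i$.

\begin{lemma}\label{lem:kan}
Let $\cA\xrightarrow{i}\mathcal B\xrightarrow{j}\mathcal B'$ be inclusions of wide subcategories, and let $W$ be a class of morphisms of $\cA$. Suppose that for every $Z\colon\cA\to\Spc$ that inverts $W$:
\begin{enumerate}
\item the canonical map $i_!Z\to j^*(ji)_!Z$ is an equivalence;
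\item $(ji)_!Z$ inverts $W$.
\end{enumerate}
Then $\mathcal B[W^{-1}]\to\mathcal B'[W^{-1}]$ is an equivalence.
\end{lemma}

\begin{proof}
Fix an object $a$, and take $Z=\Map_{\cA[W^{-1}]}(a,-)$. If $G\colon\mathcal B\to\Spc$ inverts $W$, then
\[
\Map(i_!Z,G)\simeq\Map(Z,i^*G)\simeq G(a).
\]
By (1) and (2), $i_!Z$ itself inverts $W$. Hence $i_!Z\simeq\Map_{\mathcal B[W^{-1}]}(a,-)$, with universal element the image of $\id_a$. In the same way, $(ji)_!Z\simeq\Map_{\mathcal B'[W^{-1}]}(a,-)$.

The map in (1) preserves these universal elements. By the Yoneda lemma, it is the map induced by $j$ on mapping spaces. So the localised functor is fully faithful. It is also essentially surjective.
\end{proof}

Let $\widetilde W$ be the class of morphisms $(u,\id)$ of $\Ly(\cT)$ with $u\in W$.

\begin{proposition}\label{prop:compare}
The inclusion $j\colon\Ly(\cT)\to\Ly(\cO)$ becomes an equivalence after inverting $\widetilde W$.
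\end{proposition}

\begin{proof}
Let $\cA\subset\Ly(\cO)$ be the wide subcategory of morphisms with $\varphi=\id$. In such a morphism, indices with the same image under $\alpha$ lie in the same layer, so there are no edges. Thus there is an inclusion $i\colon\cA\to\Ly(\cT)$, and $\widetilde W\subset\cA$. We check the hypotheses of Lemma~\ref{lem:kan}.

Let $Z\colon\cA\to\Spc$ invert $\widetilde W$, and fix an object $b=((N_t)_{t\in S'},n',\lambda')$. The values at $b$ of the two Kan extensions are colimits of $Z$ over comma categories. The objects of these are the morphisms $a\to b$ of $\Ly(\cP)$, for $\cP=\cT$ or $\cO$, and their morphisms come from $\cA$. Each comma category is a disjoint union of categories $\cK^{\cP}_\varphi$, indexed by the morphisms $\varphi\colon n\to n'$ of $\Delta_+$ with target $n'$.

An object of $\cK^{\cO}_\varphi$ consists of a finite set $S$, a map $(\lambda,\alpha)\colon S\to n\times_{n'}S'$, and morphisms $f_s\colon M_s\to N_{\alpha(s)}$. The only condition is that the images are pairwise causally disjoint within each fibre of $(\lambda,\alpha)$. Indeed, the orientation is then determined by $\lambda$ and is acyclic. A morphism is a map of index sets over $n\times_{n'}S'$, together with factorisations of the $f_s$.

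The object lies in the full subcategory $\cK^{\cT}_\varphi$ exactly when $\im f_s\succ\im f_{s'}$ for all $s,s'$ with $\alpha(s)=\alpha(s')$ and $\lambda(s)<\lambda(s')$. Put $k_t=|\varphi^{-1}(\lambda'(t))|$. By Definition~\ref{def:site}, taking images identifies the inclusion $\cK^{\cT}_\varphi\subset\cK^{\cO}_\varphi$ with
\[
\prod_{t\in S'}\Fam_{k_t}(N_t)\ \subset\ \prod_{t\in S'}\Fam(N_t)^{k_t}.
\]

The right-hand side has a terminal object $\varphi^*b\to b$, where $\varphi^*b$ has one copy of $N_t$ in each layer of $\varphi^{-1}(\lambda'(t))$. Therefore
\[
((ji)_!Z)(b)\simeq\coprod_{\varphi}Z(\varphi^*b).
\]
A morphism $b\to b'$ in $\widetilde W$ induces morphisms $\varphi^*b\to\varphi^*b'$ in $\widetilde W$. This proves (2).

By \eqref{eq:fam}, the colimit of $Z$ over $\cK^{\cT}_\varphi$ can be computed on $\prod_tR_{k_t}(N_t)$. Componentwise Cauchy inclusions in $\prod_tR(N_t)^{k_t}$ correspond to morphisms in $\widetilde W$, so $Z$ inverts them. Apply Proposition~\ref{prop:colim} to one $t$ at a time. It shows that
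\[
\colim_{\cK^{\cT}_\varphi}Z\longrightarrow Z(\varphi^*b)
\]
is an equivalence. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:compare}, $j$ becomes an equivalence after inverting $\widetilde W\cup\Sigma$. Every morphism in $W$ lifts to $\widetilde W$, by using a single layer. So Proposition~\ref{prop:layers} gives
\[
\Ly(\cP)[(\widetilde W\cup\Sigma)^{-1}]\simeq\E(\cP)[W^{-1}]\qquad(\cP=\cT,\cO).
\]
Since $qj=\E(\Phi)q$, the functor $\E(\cT)[W^{-1}]\to\E(\cO)[W^{-1}]$ is an equivalence. Now apply Lemma~\ref{lem:env}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For $\cO_M$ we follow the reflective localisation argument of \cite{BCS}. For a region $U$, let $D(U)$ be the set of points $p$ such that every inextendible causal curve through $p$ meets $U$.

This set is a region. Its complement is closed by the limit curve lemma \cite[Lemma 6.2.1]{HE}. To see causal convexity, let $r$ lie on a future-directed causal curve from $p\in D(U)$ to $p'\in D(U)$. Suppose an inextendible causal curve through $r$ misses $U$. Continuing its past half through $p'$ shows that $U$ meets $J^+(r)$. Dually, $U$ meets $J^-(r)$. Hence $r\in U$, a contradiction.

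Clearly $U\subset D(U)$ and $c(D(U))=c(U)$, and $D$ is monotone and idempotent. By Lemma~\ref{lem:curves}, an inclusion $U\subset V$ is Cauchy exactly when $D(U)=D(V)$. Also, $U\perp V$ means $c(U)\cap c(V)=\emptyset$, so $D$ preserves and reflects causal disjointness.

Thus $D$ is an operad map from $\cO_M$ to the full suboperad $\cO^D_M$ on the regions with $D(U)=U$. On envelopes it is left adjoint to the inclusion, it inverts $W$, and the unit lies in $W$. Hence $\E(\cO_M)[W^{-1}]\simeq\E(\cO^D_M)$. Lemma~\ref{lem:env} and Theorem~\ref{thm:A} give $\cT_M[W^{-1}]\simeq\cO^D_M$.
\end{proof}

\section{Cauchy or relatively compact embeddings}

In this section $\cC=\Loc$. Write $U\Subset V$ if $U$ is relatively compact in $V$. Let $\RC(N)$ be the set of nonempty regions $U\Subset N$, ordered by $U\le V$ if $U=V$ or $U\Subset V$. This poset is directed.

An algebra $F$ over any of $\cT,\cO,\cT^{\rc},\cO^{\rc}$ is \emph{additive} if
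\[
\colim_{U\in\RC(N)}F(U)\longrightarrow F(N)
\]
is an equivalence for all $N$. Ordering $\RC(N)$ by inclusion, as in \cite{BPS}, gives the same colimit by cofinality.

\subsection{Additive theories}
Restriction to $\Loc^{\rc}$ commutes with $\Phi^*$, and it preserves and reflects the time-slice axiom. So Theorem~\ref{thm:C}(1) follows from Theorem~\ref{thm:A} and the next proposition.

\begin{proposition}
Let $\cV$ be presentably symmetric monoidal and let $\cP\in\{\cT,\cO\}$. Restriction along $\rho\colon\cP^{\rc}\to\cP$ is an equivalence between the $\infty$-categories of additive algebras in $\cV$.
\end{proposition}

\begin{proof}
The functor $\rho^*$ is conservative, and it preserves and reflects additivity. By \cite[\S3.1.3]{HA} it has a left adjoint, given by
\[
(\rho_!F)(N)=\colim_{(X\to N)\in\cK}F(X).
\]
The objects of $\cK$ are the morphisms $X\to N$ of $\E(\cP)$, and its morphisms come from $\E(\cP^{\rc})$. It suffices to show that the unit $F(N)\to(\rho_!F)(N)$ is an equivalence when $F$ is additive.

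Call a morphism of $\E(\cP)$ \emph{compact} if all its embeddings have relatively compact image. A composite with a compact factor is compact. Let $\cK_0(X)\subset\E(\cP^{\rc})_{/X}$ be the full subcategory of compact morphisms.

For $X=(M_s)$, put $\RC(X)=\prod_s\RC(M_s)$. A compact morphism $A\to X$ factors through every sufficiently large $X'\in\RC(X)$ by a compact morphism, and a factorisation through a given $X'$ is unique. So the comma categories under objects of $\cK_0(X)$ are nonempty upward closed subsets of the directed poset $\RC(X)$. Hence $\RC(X)\to\cK_0(X)$ is cofinal. Since the tensor product preserves colimits in each variable, additivity gives
\begin{equation}\label{eq:add}
\colim_{\cK_0(X)}F\simeq F(X).
\end{equation}

Let $\cD$ be the category of diagrams $A\xrightarrow{a}X\xrightarrow{x}N$ in $\E(\cP)$ with $a$ compact. Its morphisms are compatible pairs of morphisms of $\E(\cP^{\rc})$. The projection $\cD\to\cK$, $(a,x)\mapsto x$, is a cocartesian fibration with fibres $\cK_0(X)$. By \eqref{eq:add},
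\begin{equation}\label{eq:D}
\colim_{\cD}F(A)\simeq\colim_{\cK}F.
\end{equation}

The functor $\pi\colon\cD\to\cK_0(N)$, $(a,x)\mapsto xa$, is a cartesian fibration. We claim that its fibres are contractible, so that $\pi$ is cofinal. The fibres are nonempty, since we can take $X=N$. By subdivision, it suffices to contract every diagram in a fibre that is indexed by a finite poset, as in \cite[\S5.2]{KS}.

Let $e\mapsto(A\to X_e\to N)$ be such a diagram. Proceeding upwards through the poset, choose $X'_e\in\RC(X_e)$ so large that $A\to X_e$ and all $X'_{e'}\to X_e$ with $e'<e$ factor through it by compact morphisms. Then choose $N'\in\RC(N)$ so large that $A\to N$ and all $X'_e\to N$ factor through it by compact morphisms. Uniqueness of these factorisations gives natural transformations
\[
X_\bullet\longleftarrow X'_\bullet\longrightarrow\mathrm{const}_{N'}
\]
in the fibre. This proves the claim.

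The morphism $a$ is a natural transformation between the functors $(a,x)\mapsto xa$ and $(a,x)\mapsto x$ from $\cD$ to $\cK$. So the equivalence \eqref{eq:D} factors as
\[
\colim_{\cD}F(A)\longrightarrow\colim_{\cK_0(N)}F\longrightarrow F(N)\longrightarrow\colim_{\cK}F.
\]
The first map is an equivalence because $\pi$ is cofinal, and the second is one by \eqref{eq:add}. Hence the third, which is the unit, is an equivalence.
\end{proof}

\subsection{A counterexample without additivity}

\begin{lemma}\label{lem:corner}
Let $U\Subset V$ and $U'$ be nonempty regions of $N$, with $(V,U')$ time-orderable. If $U$ has a noncompact Cauchy surface, then $c(U)\ne c(U')$.
\end{lemma}

\begin{proof}
By time reversal we may assume $V\succ U'$. Suppose that $c(U)=c(U')$. Let $S$ be a noncompact Cauchy surface of $U$. It is achronal in $N$, by causal convexity. Its closure is a compact subset of $V$, so the closure contains a point $p\notin S$.

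Choose $r\in V\cap I^-(p)$. The open set $I^+(r)$ contains $p$, so it contains some $s\in S$. Let $\gamma$ be a past-inextendible timelike curve ending at $r$.

Continue $\gamma$ through $s$ to an inextendible timelike curve. This curve meets $U$, and hence $U'$. Since $J^+(r)\cap U'=\emptyset$, the part $\gamma$ already meets $U'$.

Now continue $\gamma$ through $p$ instead. The resulting inextendible timelike curve meets $U'$, hence $U$, and hence $S$, at a point $s'\ne p$. The open set $I^+(s')\cup I^-(s')$ contains $p$, so it meets $S$. This contradicts achronality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
For a morphism $f$ of $\Loc^{\rc}$, put $\delta(f)=1$ if $f$ is Cauchy, and $\delta(f)=0$ otherwise. For a time-orderable pair $(f,f')$ of such morphisms, put $\varepsilon(f,f')=1$ if $c(\im f)=c(\im f')$ and both sources have noncompact Cauchy surfaces. Otherwise put $\varepsilon(f,f')=0$.

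For $g,g'$ in $\Loc^{\rc}$, whenever the composites are defined,
\begin{equation}\label{eq:rules}
\delta(gf)=\delta(g)\delta(f),\qquad
\varepsilon(gf,gf')=\varepsilon(f,f'),\qquad
\varepsilon(fg,f'g')=\delta(g)\delta(g')\varepsilon(f,f').
\end{equation}
The first two identities follow from (G3) and Lemma~\ref{lem:curves}. If $g$ and $g'$ are both Cauchy, the third follows from Lemma~\ref{lem:curves} and (G4). Suppose one of them, say $g$, is not Cauchy. Then $\im fg\Subset\im f$. Lemma~\ref{lem:corner}, with $U=\im fg$, $V=\im f$ and $U'=\im f'g'$, gives $\varepsilon(fg,f'g')=0$, as required.

Put $F(N)=\K1\oplus\K x\oplus\K y$ for every $N$, and give $1,x,y$ the weights $0,1,2$. For an operation $(f_1,\dots,f_n)$ of $\cT^{\rc}$ and basis elements $b_1,\dots,b_n$, define
\[
F(f_1,\dots,f_n)(b_1\otimes\dots\otimes b_n)=
\begin{cases}
1&\text{if all entries are }1,\\
\delta(f_i)\,x&\text{if }b_i=x\text{ and all others are }1,\\
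y&\text{if }b_i=y\text{ and all others are }1,\\
\varepsilon(f_i,f_j)\,y&\text{if }b_i=b_j=x,\ i\ne j,\text{ and all others are }1,\\
0&\text{if the total weight is at least }3.
\end{cases}
\]
These maps are equivariant and preserve weight, and Cauchy morphisms act as the identity.

The composition law is immediate in weight $0$, in weight at least $3$, and for a single $y$. Three cases remain: one $x$, two $x$'s entering the same inner operation, and two $x$'s entering different inner operations. These are the three identities \eqref{eq:rules}. So $F$ is a $\cT^{\rc}$-algebra satisfying the time-slice axiom.

Let $M$ be any spacetime of dimension $m\ge2$. Choose a point $p$ and a region $G\Subset M$ containing it, and put
\[
K=G\setminus\big(J^+(p)\cup J^-(p)\big).
\]
This is a relatively compact region. It has $p$ in its closure because $m\ge2$. It is not Cauchy in $M$, since causal curves through $p$ miss it.

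The Cauchy surfaces of $K$ are noncompact. To see this, take $p_n\in K$ converging to $p$. Each $p_n$ is causally related to a point of a given Cauchy surface $S$ of $K$. If $S$ were compact, (G1) would make $p$ causally related to a point of $S\subset K$, which is impossible.

Suppose that $F\cong\Phi^*A$ for an AQFT $A$ in vector spaces. Let $\iota_\pm\colon K^\pm\to K$ be the inclusions. They are Cauchy and time-ordered, and $\varepsilon(\iota_+,\iota_-)=1$. So in the algebra $A(K)$ we have
\[
x\cdot x=F(\iota_+,\iota_-)(x\otimes x)=y.
\]
But the algebra homomorphism $A(K)\to A(M)$ sends $x$ to $0$ and $y$ to $y\ne0$. This is a contradiction.

For $D(\K)$, place $F$ in degree zero. If $F\simeq\Phi^*A$, taking cohomology reduces to the case of vector spaces. Finally, the contradiction uses only $M$ and its relatively compact regions $K$ and $K^\pm$. So it applies equally to the restriction of $F$ to the single spacetime $M$.
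\end{proof}

\begin{remark}\label{rem:why}
The usual proof that $F(K)\to F(M)$ is multiplicative extends a Cauchy surface $S$ of $K$ to a Cauchy surface $\widetilde S$ of $M$. It then uses the inclusions $I^\pm_K(S)\subset I^\pm_M(\widetilde S)$. These lie in $\Loc$. In general they are neither Cauchy nor relatively compact, even when $K\Subset M$, because $I^\pm_K(S)$ accumulates on $\widetilde S$. So they are not available in $\Loc^{\rc}$. Allowing all embeddings (Theorem~\ref{thm:A}) or imposing additivity (Theorem~\ref{thm:C}(1)) restores the equivalence.
\end{remark}

\end{document}
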